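# Uniqueness of the Bounce for Kaluza-Klein Vacuum Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

A Euclidean solution describes vacuum decay when it has a turning point and exactly one negative mode. We determine all such solutions for the five-dimensional Kaluza-Klein vacuum in pure gravity. We assume no continuous symmetry, and we allow any topology and any number of conical singularities. A conical excess always produces infinitely many negative modes. Without an excess, a single negative mode forces the solution to be the $O(4)$-symmetric bubble of nothing, either smooth or with a conical deficit. Conversely, we prove that these solutions have exactly one negative mode. Witten's solution is therefore the only smooth bounce, and every singular bounce has a larger action. The uniqueness statement also holds in all higher dimensions.

## 1 Introduction

The decay rate of a metastable vacuum is computed from a Euclidean solution called the bounce [1]. Two properties distinguish it from other stationary points of the action. It has a turning point, where it is continued to Lorentzian time, and it has exactly one negative mode [2]. In practice one also assumes $O(4)$ symmetry. For scalar fields in flat space this is justified by theorems on the solution of least action [3, 4]. Nonspherical solutions can exist [5], but Chen, Dai and Xiao recently proved a no-go theorem for nonspherical scalar bounces with a single negative mode [6].

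Much less is known for Witten's bubble of nothing [7], which is purely gravitational and changes the topology. Its uniqueness is known among static metrics, meaning those with a hypersurface-orthogonal Killing field along the circle [8]. Its spherically symmetric negative mode has been studied in detail [9], and there are recent rigorous instability results for this metric and for other instantons with a Killing field [10]. These results do not exclude a less symmetric bounce with a higher rate.

Singular solutions widen the question [11, 12]. Ookouchi, Sato and Tsukahara [13] allowed a conical singularity at the tip of the bubble. They found an action below Witten's for either sign of the deficit angle, and suggested that singular instantons dominate the decay. They assumed that Witten's negative-mode analysis carries over, and left this point open. Friedrich, Hebecker and Walcher [14] included a brane that sources the cone. Their action is above Witten's for a deficit, and their formula falls below it for an excess. Both works assume $O(4)\times U(1)$ symmetry.

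In this paper we remove that assumption and settle the negative-mode question. The bounces of the Kaluza-Klein vacuum turn out to be exactly the spherical bubbles with cone angle at most $2\pi$, and Witten's has the least action among them. Thus the enhancement proposed in [13] does not occur for any bounce.

The main step is to move one half of the instanton by an asymptotic translation or rotation while leaving the other half fixed. Cutting a zero mode in this way is familiar from the nodal arguments of [1, 6] and from Dirichlet–Neumann eigenvalue comparisons [15]. In gravity these zero modes are diffeomorphisms, so they have no invariant nodal domains, and the conformal factor must be controlled. We handle both points by using a harmonic lapse function on the turning slice.

Section 2 reviews the spherical solutions, defines the count of negative modes and states the theorem. Section 3 treats general instantons and proves uniqueness. Section 4 counts the negative modes of the spherical solutions and compares the actions. Section 5 contains the discussion. Appendix A supplies the estimates at infinity and near the singularities.

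## 2 Review of singular bubbles and statement of the result

### 2.1 Spherical solutions

The Euclidean vacuum is $\mathbb R^n\times S^1$, with coordinates $(x^1,\dots,x^{n-1},\tau)$ and $\phi\sim\phi+2\pi R$. We take $n\ge4$; the case studied in [7, 13] is $n=4$. The spherical solutions are

$$
g_\alpha=f\,d\phi^2+\frac{dr^2}{f}+r^2d\Omega_{n-1}^2,\qquad f=1-\frac{\alpha}{r^{n-2}}. \tag{2.1}
$$

For $\alpha=r_0^{n-2}>0$ the circle closes at $r=r_0$ with cone angle $2\pi\lambda$, where

$$
\lambda=\frac{(n-2)R}{2r_0}. \tag{2.2}
$$

Witten's solution has $\lambda=1$. A deficit has $\lambda<1$ and an excess has $\lambda>1$.

For $\lambda\ne1$, Einstein's equations at the tip require a brane of tension $(1-\lambda)/4G$. Its action cancels the delta function in the Einstein-Hilbert term, and only the boundary term at infinity remains [14]:

$$
B=\frac{R\,\omega\,\alpha}{8G}=\frac{B_W}{\lambda^{n-2}}. \tag{2.3}
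$$

Here $G$ is the $(n+1)$-dimensional Newton constant, $\omega$ is the area of the unit $S^{n-1}$, and $B_W$ is Witten's action. For $n=4$ one has $G=2\pi RG_4$ and $B_W=\pi R^2/8G_4$.

### 2.2 General instantons

By an *instanton* we mean a connected $(n+1)$-manifold $M$ with a metric $g$ satisfying three conditions.

**(i) Asymptotics.** Outside a compact set, $M$ is the region of large radius $r$ in $\mathbb R^n\times S^1$. There, the $k$-th derivatives of the deviation from the vacuum metric are $O(r^{2-n-k})$ for every $k\ge0$.

**(ii) Field equation.** The metric is smooth, Ricci-flat and not flat on $M\setminus\Gamma$. Here $\Gamma$ is a closed submanifold of codimension two, possibly empty or disconnected. In a tubular neighborhood of $\Gamma$,

$$
g=ds^2+\lambda^2s^2(d\vartheta+\mathcal A)^2+g_\Gamma+E,\qquad \vartheta\sim\vartheta+2\pi. \tag{2.4}
$$

The metric $g_\Gamma$ on $\Gamma$ and the normal connection $\mathcal A$ are smooth, and $\lambda\neq1$ is a positive constant on each component. The orthonormal components of $E$ are $O(s)$. They remain so after any number of derivatives along $s\partial_s$, $\partial_\vartheta$ and $\Gamma$. In particular, $|\mathrm{Riem}|=O(1/s)$.

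**(iii) Turning point.** $M$ consists of two halves $M_\pm$, exchanged by an isometric reflection that fixes their common boundary $P$ and acts at infinity as $\tau\to-\tau$. The singularities cross $P$ transversally. More precisely, the reflection preserves the structure (2.4), and near $\Gamma$ the slice $P$ is the union of the cones over a hypersurface $\Gamma_0\subset\Gamma$.

Condition (iii) is the usual requirement for a real tunneling geometry [16]. We will also use the fact that Ricci-flat metrics are real analytic [17].

### 2.3 Counting negative modes

Let $h$ be a smooth perturbation with compact support in $M\setminus\Gamma$. The coefficient of $\epsilon^2$ in $16\pi G\,I[g+\epsilon h]$, where $I$ is the Euclidean action, is

$$
q(h)=\int\Big[\tfrac14|\nabla h|^2-\tfrac12|\mathrm{div}\,h|^2+\tfrac12\,\mathrm{div}\,h\cdot d\,\mathrm{tr}\,h-\tfrac14|d\,\mathrm{tr}\,h|^2-\tfrac12R_{acbd}h^{ab}h^{cd}\Big]. \tag{2.5}
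$$

Such perturbations do not touch the singularities, so (2.5) does not depend on how these are sourced. Put $W=\mathrm{div}\,h-d\,\mathrm{tr}\,h$. Adding a conformal perturbation gives

$$
q(h+\psi g)=q(h)+\frac{n-1}{2}\int W\cdot d\psi-\frac{n(n-1)}4\int|d\psi|^2. \tag{2.6}
$$

Following Gibbons, Hawking and Perry [18], we extremize over the conformal factor first:

$$
Q(h)=\sup_{\psi\in C_c^\infty(M\setminus\Gamma)}q(h+\psi g)=q(h)+\frac{n-1}{4n}\int|\Pi W|^2. \tag{2.7}
$$

Here $\Pi$ is the $L^2$ projection onto the closure of the gradients $d\psi$. The *number of negative modes* is the largest dimension of a space on which $Q$ is negative definite.

The form $Q$ is invariant under gauge and conformal transformations. On transverse traceless tensors it is one quarter of the Lichnerowicz form. For smooth instantons this is therefore the count used in [7, 9].

We record two consequences of (2.7). First, for any compactly supported divergence-free vector field $Y$,

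$$
Q(h)\le q(h)+\frac{n-1}{4n}\int|W-Y|^2. \tag{2.8}
$$

Second, $Q$ is continuous in the norm

$$
\|h\|^2=\int\big(|\nabla h|^2+|\mathrm{Riem}|\,|h|^2\big). \tag{2.9}
$$

Limits of compactly supported perturbations in this norm may therefore be used in the count. We call them *admissible*.

A *bounce* is an instanton with exactly one negative mode. Our result is the following.

**Theorem.** *Let $n\ge4$.*

*(a) An instanton with a conical excess on any component of $\Gamma$ has infinitely many negative modes.*

*(b) Every instanton has at least one negative mode. If it has exactly one, it is isometric to (2.1) with $\alpha>0$ and $\lambda\le1$.*

*(c) For $n\le7$, the solution (2.1) with $\alpha>0$ and $\lambda\le1$ has exactly one negative mode.*

*Hence every bounce has $B\ge B_W$, with equality only for Witten's solution.*

## 3 Negative modes of general instantons

### 3.1 Conical excess

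Freely moving branes of negative tension are expected to be unstable [19]. We exhibit the corresponding negative modes explicitly, starting on the flat cone

$$
ds^2+s^2d\theta^2+dx^2,\qquad \theta\sim\theta+2\pi\lambda,\quad x\in\mathbb R^{n-1}.
$$

Indices $i,j,l$ run over $(s,x)$, and $\hat\theta$ denotes the unit angular direction. Let $\zeta^2=|x|^2+(s+1)^2$. The function $u=\zeta^{2-n}$ is harmonic on the Euclidean half-space $s\ge0$, and subscripts on $u$ denote partial derivatives. With $\mathsf C=\cos(\theta/\lambda)$ and $\mathsf S=\sin(\theta/\lambda)$, define

$$
h_{ij}=2s\,\mathsf C\,u_{ij},\qquad h_{i\hat\theta}=-\lambda s\,\mathsf S\,u_{si},\qquad h_{\hat\theta\hat\theta}=0. \tag{3.1}
$$

This tensor is traceless. The nonzero components of its derivative are

$$
\begin{aligned}
&\nabla_lh_{ij}=2\mathsf C\,\partial_l(su_{ij}),\qquad \nabla_lh_{i\hat\theta}=-\lambda\mathsf S\,\partial_l(su_{si}),\\
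&\nabla_{\hat\theta}h_{ij}=\mathsf S\big[\lambda(\delta_{is}u_{sj}+\delta_{js}u_{si})-2\lambda^{-1}u_{ij}\big],\\
&\nabla_{\hat\theta}h_{i\hat\theta}=\mathsf C\,u_{si},\qquad \nabla_{\hat\theta}h_{\hat\theta\hat\theta}=-2\lambda\mathsf S\,u_{ss}.
\end{aligned} \tag{3.2}
$$

It follows that

$$
W_i=3\mathsf C\,u_{si},\qquad W_{\hat\theta}=-3\lambda\mathsf S\,u_{ss},\qquad \mathrm{div}\,W=0. \tag{3.3}
$$

Set $\mathcal J=\int s\,u_{ss}^2\,ds\,dx>0$. Each Fourier mode of $u$ in $x$ depends on $s$ as $e^{-|p|s}$. Hence, with the measure $ds\,dx$,

$$
\int s\,u_{si}u_{si}=2\mathcal J,\qquad \int s\,u_{ij}u_{ij}=4\mathcal J,\qquad \int s\,|\partial(sw)|^2=2\int s\,w^2,
$$

where $w$ is any second derivative of $u$. In units of $\pi\lambda\mathcal J$, the five expressions in (3.2) contribute

$$
32,\qquad 8\lambda^2,\qquad 6\lambda^2-16+16\lambda^{-2},\qquad 4,\qquad 4\lambda^2
$$

to $\int|\nabla h|^2$. In the same units, $\int|W|^2=18+9\lambda^2$. Therefore

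$$
q(h)=\tfrac14\int|\nabla h|^2-\tfrac12\int|W|^2=4\pi\lambda\,\mathcal J\,(\lambda^{-2}-1), \tag{3.4}
$$

which is negative for $\lambda>1$.

We now localize this mode. Choose a cutoff $\chi(s,x)$ equal to one on $\{s\ge2/\Lambda,\ \zeta\le\Lambda\}$ and supported in $\{s\ge1/\Lambda,\ \zeta\le2\Lambda\}$, with $s|\partial\chi|$ bounded independently of $\Lambda$. The vector field

$$
Y=\chi W-3\lambda s\,\mathsf S\,u_{si}\,\partial_i\chi\;e_{\hat\theta}
$$

has compact support and zero divergence. We have $|h|\le Cs\zeta^{-n}$ and $|\nabla h|\le C\zeta^{-n}$. Thus $\nabla(\chi h)\to\nabla h$ and $Y\to W$ in $L^2$ as $\Lambda\to\infty$. For large $\Lambda$, the right side of (2.8), evaluated on $\chi h$ and $Y$, is negative.

Take any finite number of translates of this pair in $x$, with disjoint supports. Under magnification at a point of $\Gamma$, the metric (2.4) converges to the flat cone, smoothly on these supports. Transfer the pairs to $M$ at a sufficiently small scale, and multiply each $Y$ by the ratio of the two volume elements so that it stays divergence-free. The right side of (2.8) remains negative for each pair, and it is additive over disjoint supports. So $Q$ is negative definite on spaces of arbitrarily large dimension, which proves (a).

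In the rest of this section we assume $\lambda<1$ on every component of $\Gamma$.

### 3.2 Dividing the instanton at the turning point

Let $\gamma$ be the metric of $P$, let $t$ be the signed distance from $P$, positive in $M_+$, and let $\nu=\partial_t$. Since $P$ is totally geodesic, the Einstein equations give $\mathrm{tr}\,\mathrm{Ric}_\gamma=0$ and

$$
g=dt^2+\gamma+t^2\,\mathrm{Ric}_\gamma+O(t^4). \tag{3.5}
$$

For a function $N$ on $P$, define

$$
\mathcal DN=\nabla^2N-N\,\mathrm{Ric}_\gamma,\qquad\text{so that}\quad \mathrm{tr}\,\mathcal DN=\Delta N. \tag{3.6}
$$

Each affine function $\ell=c_0+c_ix^i$ on $\mathbb R^{n-1}$ determines a Killing field $\ell\,\partial_\tau-\tau c_i\partial_i$ of the vacuum. Appendix A constructs two objects from it.

1. A harmonic function $N$ on the noncompact component of $P$, depending linearly on $\ell$, with $N=\ell+O(r^{-\mu})$ and $\mu=(n-3)/2$. For $\ell=1$ it is $N=1$. We set $N=0$ on any compact components.
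2. A vector field $\xi$ on $M\setminus\Gamma$, odd under the reflection, with $\xi=N\nu$ and $\mathcal L_\xi g=0$ on $P$.

The tensor

$$
h_N=\begin{cases}\mathcal L_\xi g&\text{on }M_+,\\ 0&\text{on }M_-\end{cases} \tag{3.7}
$$

is then continuous. The appendix shows that it is a limit in the norm (2.9) of compactly supported tensors that vanish on $P$. We denote the $n$-dimensional space of these functions $N$ by $\mathcal H$.

Oddness and the vanishing of $\mathcal L_\xi g$ on $P$ imply

$$
\xi=\big(N+O(t^2)\big)\partial_t-t\nabla N+O(t^3).
$$

By (3.5), the normal derivative $p=\nabla_\nu\mathcal L_\xi g$ on $P$ has components $p_{\nu i}=0$ and $p_{ij}=-2(\mathcal DN)_{ij}$.

Let $h'$ be compactly supported, and integrate the bilinear form $q(h_N,h')$ by parts on $M_+$. The bulk term vanishes because $\mathcal L_\xi g$ solves the linearized Einstein equations. In the boundary term, the contributions containing $p_{\nu\nu}$ or $h'_{\nu\nu}$ cancel. What remains is

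$$
q(h_N,h')=-\frac14\int_P\big(p_{ij}-\gamma_{ij}\,\mathrm{tr}_\gamma p\big)h'^{ij}=\frac12\int_P\langle\mathcal DN,h'\rangle, \tag{3.8}
$$

where we used $\Delta N=0$.

For $h'=\psi g$ this vanishes, since $\mathcal DN$ is traceless. By (2.6), $\Pi W(h_N)=0$, so the conformal correction in (2.7) drops out. Consequently, for all $N,N'\in\mathcal H$,

$$
Q(h_N,h')=\frac12\int_P\langle\mathcal DN,h'\rangle,\qquad Q(h_N,h_{N'})=0. \tag{3.9}
$$

The second equation follows from the first by approximating $h_{N'}$ with tensors that vanish on $P$.

Suppose that $\mathcal DN_1,\dots,\mathcal DN_m$ are linearly independent. Choose compactly supported $h'_j$ with $Q(h_{N_i},h'_j)=\delta_{ij}$. Then

$$
Q\big(h_{N_i}-\epsilon h'_i,\;h_{N_j}-\epsilon h'_j\big)=-2\epsilon\,\delta_{ij}+O(\epsilon^2),
$$

which is negative definite for small $\epsilon>0$. We have shown that

$$
\#\{\text{negative modes}\}\ \ge\ n-\dim\{N\in\mathcal H:\ \mathcal DN=0\}. \tag{3.10}
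$$

### 3.3 Recovering spherical symmetry

A solution of $\mathcal DN=0$ is Killing initial data [20]. To see this directly, define $K$ near $P$ by the conditions $K|_P=N\nu$ and $(\mathcal L_Kg)_{ta}=0$, which are ordinary differential equations in $t$. The tensor $\mathcal L_Kg$ obeys the linearized evolution equation, and both it and its first $t$-derivative vanish on $P$. It is analytic, so it vanishes. Conversely, an odd Killing field is determined by its lapse $N$ on $P$, and this lapse satisfies $\mathcal DN=0$.

The constant function does not solve $\mathcal DN=0$. If it did, $\partial_t$ would be a Killing field. The analytic function $|\mathrm{Riem}|^2$ would then be constant along each normal geodesic that starts far out on $P$. These geodesics run to infinity, so $g$ would be flat on an open set and hence everywhere. By (3.10), every instanton therefore has at least one negative mode.

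Now suppose there is exactly one. Then the kernel of $\mathcal D$ in $\mathcal H$ has dimension $n-1$ and is complementary to the constants. It has a basis

$$
N_i=x^i-c^i+O(r^{-\mu}),\qquad i=1,\dots,n-1,
$$

for some constants $c^i$. Slices with several such potentials are known to be warped products [21]. We give the short argument needed here.

Let $K_i$ be the Killing field with lapse $N_i$, and put $K_{ij}=-[K_i,K_j]$. On $P$,

$$
K_{ij}=N_i\nabla N_j-N_j\nabla N_i .
$$

The odd Killing field $[K_{ij},K_k]-\delta_{jk}K_i+\delta_{ik}K_j$ has lapse

$$
F=N_i\big(\nabla N_j\cdot\nabla N_k-\delta_{jk}\big)-N_j\big(\nabla N_i\cdot\nabla N_k-\delta_{ik}\big)=O(r^{-\mu}).
$$

It satisfies $\nabla^2F=F\,\mathrm{Ric}_\gamma$, with $\mathrm{Ric}_\gamma=O(r^{-n})$. Integrating twice from infinity gives

$$
\sup_{r\ge r_1}|F|\le Cr_1^{2-n}\sup_{r\ge r_1}|F|,
$$

so $F=0$ at large $r$. Thus

$$
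[K_i,K_j]=-K_{ij},\qquad [K_{ij},K_k]=\delta_{jk}K_i-\delta_{ik}K_j, \tag{3.11}
$$

which are the commutation relations of $\mathfrak{so}(n)$.

At any distant point of $P$, rotate the basis so that only $N_1$ is nonzero. The fields $K_j$ and $K_{jk}$ with $j,k\ge2$ vanish at that point and span $\mathfrak{so}(n-1)$. The fields $K_1=N_1\nu$ and $K_{1j}=N_1\nabla N_j$ are linearly independent there. The orbits are therefore locally round $(n-1)$-spheres. They are transverse to $P$, so they fill an open set.

Since $n\ge4$, the isotropy algebra acts trivially on the two-plane normal to an orbit, and it fixes no vector tangent to the orbit. These two-planes are thus integrable, and locally $g=g_2+\rho^2d\Omega_{n-1}^2$. By Birkhoff's theorem, $g$ is isometric on an open set to (2.1), with areal radius $\rho$ and some real $\alpha\ne0$.

### 3.4 Global form of the solution

The local isometry continues analytically along every path in $M\setminus\Gamma$. For $\alpha>0$ we use the smooth complete Schwarzschild metric as the target. For $\alpha<0$ the continuation could fail only at $\rho=0$, where the curvature would diverge. The relation $|\mathrm{Riem}|\propto|\alpha|\rho^{-n}$ then defines $\rho$ on all of $M\setminus\Gamma$, and $\rho\to\infty$ at infinity.

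Put $\rho_*=r_0$ if $\alpha>0$, and $\rho_*=0$ if $\alpha<0$. Wherever $\rho$ is bounded away from $\rho_*$, both $\nabla\rho$ and $\nabla^2\rho$ are bounded. Parallel transport around a circle of radius $s$ linking $\Gamma$ rotates the normal plane by $2\pi(1-\lambda)$, up to $O(s)$. This rotation is nontrivial, while $\nabla\rho$ is single-valued. Hence $\nabla\rho\cdot\nabla s=O(s)$, and the gradient lines of $\rho$ cannot reach $\Gamma$ in such a region.

The gradient flow therefore identifies $\{\rho>\rho_*\}$ with the product of $(\rho_*,\infty)$ and a large level set. This product is a neighborhood of infinity, so it is connected and has fundamental group $\mathbb Z$. It is thus the quotient of (2.1), with $\phi\in\mathbb R$, by a single isometry. By condition (i), that isometry moves all points at large $\rho$ by a distance tending to $2\pi R$. It can contain no rotation of the sphere, and so it is $\phi\to\phi+2\pi R$.

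If $\alpha<0$, the curvature diverges as $\rho\to0$, so $s\to0$ there. To reach $\Gamma$ from a point with small $\rho$ one must first cross the level $\rho/2$, and this takes a distance of order $\rho^{n/2}$. Hence $|\mathrm{Riem}|\ge c/s^2$, which contradicts $|\mathrm{Riem}|=O(1/s)$.

So $\alpha>0$. The complement of $\{\rho>r_0\}$ has codimension two, and $M$ is therefore the metric completion of (2.1). By (a), $\lambda\le1$. This proves (b).

## 4 Negative modes of the spherical solutions

It remains to show that (2.1) with $\lambda\le1$ has at most one negative mode. We will construct a hyperplane on which $Q\ge0$. The use of a Penrose inequality for the potential energy, and of maximal slicing for the kinetic energy, is borrowed from black hole stability theory [22]. Here the two must be balanced against each other at the tip.

### 4.1 Hamiltonian form

We remove the tip also when $\lambda=1$. By the logarithmic cutoff of Appendix A, this does not change the count.

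Write $g_\alpha=V^2d\phi^2+\sigma$, where $V=\sqrt f$ and $\sigma$ is the metric of the slice $\Sigma=\{r\ge r_0\}$. Let $s$ be the distance from $\partial\Sigma$. Then $V=\kappa s+O(s^3)$ with

$$
\kappa=\frac{n-2}{2r_0}=\frac\lambda R .
$$

In this section $\Delta$ and $\mathcal D$ refer to $\sigma$, a dot means $\partial_\phi$, and $\oint$ is the integral over $\partial\Sigma$. The linearized scalar curvature of $\sigma$ and its adjoint are

$$
La=\mathrm{div\,div}\,a-\Delta\,\mathrm{tr}\,a-\langle\mathrm{Ric}_\sigma,a\rangle,\qquad L^*u=\mathcal Du-(\Delta u)\sigma .
$$

The background satisfies $\mathcal DV=0$ and $\Delta V=0$. The Jacobi operator of the minimal sphere $\partial\Sigma$ is positive:

$$
J=-\Delta_{\partial\Sigma}+\frac{(n-1)(n-2)}{2r_0^2}.
$$

Given a compactly supported $h$, put $a_{ij}=h_{ij}$ and $b_i=h_{i\phi}$. By (2.7), any choice of conformal factor bounds $Q$ from below. We choose the decaying solution of

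$$
(n-1)\Delta\psi=La,\qquad\text{that is,}\qquad L(a+\psi\sigma)=0, \tag{4.1}
$$

on each slice. Split $\psi=\bar\psi+\psi^\circ$ into its $\phi$-average and the remainder. We impose the Neumann condition on $\bar\psi$ and the Dirichlet condition on $\psi^\circ$.

Since $\int V\,La=0$, Green's identity shows that $\psi^\circ$ has no monopole term, so $\psi^\circ=O(r^{1-n})$. Thus $\psi$ is Lipschitz on $M$ and has finite Dirichlet energy. It is a limit of functions allowed in (2.7).

We restrict $h$ to the hyperplane

$$
\oint\bar\psi=0, \tag{4.2}
$$

on which the area of $\partial\Sigma$ does not change at first order. The first-order mean curvature of $\partial\Sigma$ is

$$
\eta=\tfrac{n-1}2\,\partial_s\psi\big|_{\partial\Sigma},
$$

and it has zero average in $\phi$.

Consider $\hat g=(1+\epsilon\psi)(g+\epsilon h)$, with lapse $\hat V$, slice metric $\hat\sigma$ and extrinsic curvature $\hat{\mathcal K}$. A conformal factor preserves the cone angle. The Hamiltonian form of the action [23], with the brane included, is therefore

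$$
16\pi G\,I=\int d\phi\,\Big\{\int_\Sigma\hat V\big(|\hat{\mathcal K}|^2-(\mathrm{tr}\,\hat{\mathcal K})^2-\mathcal R_{\hat\sigma}\big)+2(n-1)\omega\,\hat m-2\kappa\hat A\Big\}. \tag{4.3}
$$

Here $\mathcal R_{\hat\sigma}$ is the scalar curvature of the slice, $\hat m$ is its ADM mass, and $\hat A$ is the area of $\partial\Sigma$.

By the conformal transformation law of the action, the $\epsilon^2$ coefficient of (4.3) is (2.6). Write $\hat{\mathcal K}=\epsilon k+O(\epsilon^2)$. Since $\mathcal R_{\hat\sigma}=O(\epsilon^2)$, we obtain

$$
Q(h)\ge\int d\phi\,\big[\mathcal T(k,k)+U_2\big],\qquad \mathcal T(k,k')=\int_\Sigma V\big(\langle k,k'\rangle-\mathrm{tr}\,k\,\mathrm{tr}\,k'\big), \tag{4.4}
$$

where $U_2$ is the $\epsilon^2$ coefficient of

$$
U=2(n-1)\omega\,\hat m-2\kappa\hat A-\int_\Sigma V\,\mathcal R_{\hat\sigma}.
$$

### 4.2 Potential and kinetic terms

**Potential term.** We use the Riemannian Penrose inequality of Bray and Lee [24]. It applies to a complete asymptotically flat $n$-manifold, $n\le7$, with nonnegative scalar curvature, whose boundary is an outer-minimizing minimal hypersurface of area $A$. It states that

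$$
2m\ge(A/\omega)^{(n-2)/(n-1)}. \tag{4.5}
$$

Integration by parts with $L^*V=0$ shows that $U$ is stationary at $\sigma$. We may therefore change $\hat\sigma$ at order $\epsilon^2$ without changing $U_2$. We replace it by the exactly scalar-flat metric $w^{4/(n-2)}(\sigma+\epsilon a)$, with $w\to1$ at infinity and $w=1+\frac{n-2}4\epsilon\bar\psi$ on $\partial\Sigma$.

Near $\partial\Sigma$, the function $w$ is a sum of harmonic functions obeying Neumann and Dirichlet conditions. By even and odd reflection, the scalar-flat metric extends across $\partial\Sigma$ into the two-sided Schwarzschild slice.

Because $J>0$, the implicit function theorem gives a nearby minimal sphere, displaced by $-\epsilon J^{-1}\eta+O(\epsilon^2)$. Its area is

$$
A=\hat A-\frac{\epsilon^2}2\oint\eta J^{-1}\eta+O(\epsilon^3).
$$

This sphere is outer-minimizing for small $\epsilon$. Indeed, the same theorem foliates a fixed collar outside it by surfaces of positive constant mean curvature, and beyond the collar the coordinate spheres remain mean convex. The maximum principle then excludes any other least-area enclosure.

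By (4.2), $A$ differs from $\omega r_0^{n-1}$ only at order $\epsilon^2$. Expanding (4.5) gives

$$
2(n-1)\omega\,\hat m-2\kappa A\ge\omega\alpha+O(\epsilon^4),
$$

and $\omega\alpha$ is the background value of $U$. Hence

$$
U_2\ge-\kappa\oint\eta J^{-1}\eta. \tag{4.6}
$$

**Kinetic term.** We have $2Vk=\dot a+\dot\psi\,\sigma-\mathcal L_b\sigma$. Equation (4.1) gives $L(Vk)=0$. The trace of $k$ along $\partial\Sigma$ is $\mathrm{tr}_{\partial\Sigma}k=\dot\eta/\kappa$.

Let $u$ be the decaying solution of

$$
\Delta u=-\mathrm{tr}\,k,\qquad u|_{\partial\Sigma}=\kappa^{-1}J^{-1}\dot\eta .
$$

Since $k=O(r^{1-n})$ and $u=O(r^{3-n}\log r)$, no boundary terms arise at infinity. Integrating by parts twice gives

$$
\mathcal T(k,\mathcal Du)=\int_\Sigma\langle Vk,L^*u\rangle=-\kappa\oint u\,\mathrm{tr}_{\partial\Sigma}k=-\kappa\oint uJu .
$$

The same formula applies with $\mathcal Du$ in place of $k$. This is because $2V\mathcal Du=\mathcal L_{V\nabla u-u\nabla V}\,\sigma$ is annihilated by $L$. Using $\mathrm{tr}_{\partial\Sigma}\mathcal Du=-Ju$, we find

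$$
\mathcal T(\mathcal Du,\mathcal Du)=\kappa\oint uJu .
$$

The tensor $k+\mathcal Du$ is traceless, so $\mathcal T$ is nonnegative on it. Expanding this inequality yields

$$
\mathcal T(k,k)\ge\kappa\oint uJu=\frac1\kappa\oint\dot\eta\,J^{-1}\dot\eta. \tag{4.7}
$$

Finally, write $\eta=\sum_{j\ne0}\eta_je^{ij\phi/R}$. Combining (4.4), (4.6) and (4.7), we obtain on the hyperplane (4.2)

$$
Q(h)\ \ge\ 2\pi\lambda\sum_{j\ne0}\Big(\frac{j^2}{\lambda^2}-1\Big)\oint\eta_j^*\,J^{-1}\eta_j. \tag{4.8}
$$

For $\lambda\le1$ every term is nonnegative, so there is at most one negative mode. Part (b) gives at least one. This proves (c).

### 4.3 Total bounce action

By (b) and (2.3), every bounce has $B=B_W/\lambda^{n-2}$ with $\lambda\le1$. This is the last assertion of the theorem.

We can now interpret the five-dimensional result of [13],

$$
B_{\rm singular}=\frac{\pi\alpha}{8G_4}\Big(3-\frac{2\sqrt\alpha}{R}\Big), \tag{4.9}
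$$

which lies below $B_W$ on both sides of $\sqrt\alpha=R$.

For $\sqrt\alpha<R$ the cone has an excess. The geometry has infinitely many negative modes, whether or not a source is included.

For $\sqrt\alpha>R$ there is exactly one negative mode, as assumed in [13]. However, (4.9) is not stationary with respect to $\alpha$ there. The brane that makes it stationary adds $\frac{\pi\alpha}{4G_4}\big(\frac{\sqrt\alpha}{R}-1\big)$ to the action. The total is $\pi\alpha/8G_4$, which exceeds $B_W$.

## 5 Discussion and summary

We have classified the bounces of the five-dimensional Kaluza-Klein vacuum, with or without conical singularities. Rotational symmetry, translation symmetry along the circle and the topology $\mathbb R^2\times S^3$ all follow from the turning point and the single negative mode. Witten's solution has the smallest decay exponent. The bound (3.10) gives further information: a five-dimensional instanton without local Killing fields would have at least four negative modes.

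The physical conclusion rests on the standard identification of decay channels with solutions that have one negative mode in the prescription of [18]. Reduced descriptions of gravitational fluctuations can lead to other counts [25]. We have not excluded solutions with several negative modes or without a turning point, and we have not bounded their actions. Matter fields, defects of finite thickness and twisted compactifications are also outside the theorem. The restriction $n\le7$ in part (c) comes only from the Penrose inequality we quote.

The inequality (4.8) holds for every $\lambda$, and it shows what an enhancement would require. When $\lambda>1$, the only terms that can be negative have Kaluza-Klein momentum $0<|j|<\lambda$. They describe a displacement of the tip relative to the minimal sphere. A negative-tension defect could avoid these modes only if an additional mechanism obstructed that displacement. It would be interesting to know whether string theory provides such a mechanism.

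## Appendix A. Construction of the half-space perturbations

Here $\lambda<1$ on every component of $\Gamma$.

**The harmonic function.** Let $\tilde\ell$ be $\ell$ multiplied by a cutoff supported at large $r$. Then $\Delta\tilde\ell=O(r^{1-n})$, so $r\Delta\tilde\ell\in L^2(P)$. Since $n-1\ge3$, Hardy's inequality holds on the noncompact component of $P$. It gives a unique weak solution of $\Delta u=-\Delta\tilde\ell$ with finite Dirichlet energy and with $u/r$ square integrable at infinity. The equation holds weakly across $\Gamma_0$ as well. Set $N=\tilde\ell+u$.

Unwrap the circle and apply interior elliptic estimates on balls of radius $r/2$. This gives

$$
\nabla^k(N-\ell)=O(r^{-\mu-k}),\qquad \mu=\tfrac{n-3}2. \tag{A.1}
$$

Near $\Gamma_0$ we use Theorem A of Akutagawa, Carron and Mazzeo [26], whose proof is local. For cone angles at most $2\pi$, it states in particular that finite-energy harmonic functions are Hölder continuous with every exponent below one. We take the exponent $3/4$. Interior estimates on balls of radius proportional to $s$ then give

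$$
N-N|_{\Gamma_0}=O(s^{3/4}),\qquad \nabla^kN=O(s^{3/4-k})\quad(k\ge1). \tag{A.2}
$$

**The vector field.** Let $z$ be the signed distance from $\Gamma_0$ within $\Gamma$, and put $d=\sqrt{s^2+z^2}$. Let $X$ be the lift of $\partial_z$ that is horizontal for $\mathcal A$. By (2.4), the tensors $X$, $\nabla X$ and $\nabla\mathcal L_Xg$ are bounded. On $P$ we have $X=(1+O(s))\nu$.

Smooth the values of $N$ on $\Gamma_0$ at the scale $d$ with the heat kernel:

$$
\bar N=e^{d^2\Delta_{\Gamma_0}}\big(N|_{\Gamma_0}\big).
$$

Then $\bar N-N|_{\Gamma_0}=O(d^{3/4})$, and $\nabla^k\bar N=O(d^{3/4-k})$ for $k=1,2$. The same bound holds for all $k\ge1$ where $s$ is comparable to $d$.

Using fixed even cutoffs, choose an odd vector field $\xi_0$ that equals $\bar NX$ near $\Gamma_0$, equals $\ell\,\partial_\tau-\tau c_i\partial_i$ near infinity, and vanishes outside slightly larger neighborhoods. Oddness implies that on $P$

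$$
\xi_0=N_0\,\nu,\qquad \mathcal L_{\xi_0}g=\nu\otimes v+v\otimes\nu,
$$

with $v$ tangent to $P$.

Put $N'=N-N_0$. Let $\varrho$ be a smooth positive function on $P\setminus\Gamma_0$ that equals $s$ near $\Gamma_0$ and $r$ near infinity. On small balls of radius proportional to $\varrho$, the rescaled metric has uniformly bounded geometry once the circle is unwrapped. Gaussian coordinates therefore exist for $|t|<c\varrho$. With an even cutoff $\chi$ supported in $(-c,c)$ and equal to one near zero, define

$$
\xi=\xi_0+\chi(t/\varrho)\,\big[N'\,\partial_t-t\,(\nabla N'+v)\big]. \tag{A.3}
$$

This field is odd, and it satisfies $\xi=N\nu$ and $\mathcal L_\xi g=0$ on $P$.

**Admissibility.** By (A.1) and (A.2), both $N'$ and $\varrho v$ are $O(s^{3/4})$ near $\Gamma_0$ and $O(r^{-\mu})$ at infinity. Each derivative costs one power of $\varrho$. At infinity $\xi_0$ is a Killing field of the vacuum, so $\mathcal L_{\xi_0}g=O(r^{2-n})$. Hence

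$$
\begin{aligned}
h_N&=O(d^{-1/4}),& \nabla h_N&=O(d^{-5/4}) &&\text{near }\Gamma_0,\\
h_N&=O(r^{-(n-1)/2}),& \nabla h_N&=O(r^{-(n+1)/2}) &&\text{at infinity},
\end{aligned} \tag{A.4}
$$

and both tensors are bounded elsewhere.

The set $\Gamma_0$ has codimension three in $M$, and the volume element at infinity is $r^{n-1}dr$. The curvature is $O(1/s)$ near $\Gamma$ and $O(r^{-n})$ at infinity. So $\|h_N\|$ is finite, and ordinary cutoffs at $d\sim\delta$ and $r\sim1/\delta$ converge in this norm as $\delta\to0$.

The tensor obtained after these cutoffs is bounded. It can be cut off near the rest of $\Gamma$ by a function that is linear in $\log s$ between $s=\delta'^2$ and $s=\delta'$. The error in $\|\cdot\|^2$ is $O(1/|\log\delta'|)$.

The resulting tensors are Lipschitz, have compact support in $M\setminus\Gamma$, and vanish on $M_-$. They can in turn be approximated by smooth tensors supported in the interior of $M_+$. This is the property used in Section 3.2.
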